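\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{When Is Completeness Necessary?\\ Honest and Efficient Inference in Nonidentified Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
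{\footnotesize We study a linear functional of a structural function that satisfies a linear conditional moment restriction and belongs to a known compact convex class. We construct a confidence interval whose coverage error vanishes uniformly over all distributions of the data, with no assumption on identification, instrument strength or ill-posedness. The interval converges to the sharp identified set. It also attains the efficiency bound whenever the structural function that generates an endpoint is unique and the Lagrange multipliers of the moment restriction are smooth and nondegenerate. This covers complete models with arbitrarily severe ill-posedness, as well as partially identified models with discrete instruments. If that structural function is not unique, no uniformly valid procedure is efficient. For regular functionals of a nonparametric instrumental variable regression, completeness is therefore unnecessary for valid inference, but necessary and sufficient for valid inference at no cost.}
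\end{abstract}

\noindent{\footnotesize\textbf{Keywords}: nonparametric IV, completeness, weak identification, partial identification, honest confidence intervals, semiparametric efficiency.}

\section{Introduction}
Many structural models reduce to a linear equation
\begin{equation*}
K\varphi=r,
\end{equation*}
in which the operator $K$ and the function $r$ are both estimated. The leading case is the nonparametric instrumental variable (IV) regression of \citet{NP03}, where $K$ is a conditional expectation operator. Most of the theory assumes completeness, that is, the injectivity of $K$, although this condition cannot be tested \citep{CSS13}. \citet{BF} ask whether it is needed. They show that regularized estimators converge to a best approximation of $\varphi$ without it, and that the limit distribution of a linear functional may then have a chi-square component. A researcher who wants a confidence interval is left to choose among limit distributions on the basis of an untestable hypothesis.

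In the linear IV model, the analogous difficulty was resolved by tests that keep their level however weak the instruments are and lose nothing when they are strong \citep{K02,M03}. This paper provides a counterpart for the nonparametric model, and determines when one can exist.

We assume that $\varphi$ belongs to a known compact convex class, such as a H\"older ball with or without shape restrictions. The identified set of a linear functional is then an interval $[\theta_-,\theta_+]$, possibly a point. We construct a lower confidence bound for $\theta_-$, and symmetrically an upper bound for $\theta_+$, and prove three results.
\begin{enumerate}
\item \emph{Validity.} The bound undercovers by at most $Cn^{-1/6}$ at every distribution in the model. It is consistent for $\theta_-$ at every such distribution.
\item \emph{Efficiency.} Suppose that only one element of the identified set of $\varphi$ yields the value $\theta_-$, and that the Lagrange multipliers of the moment restriction are smooth and nondegenerate. Then the same bound is asymptotically as accurate as any valid bound can be. No source condition, link condition or convergence rate for $\varphi$ is required.
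\item \emph{Necessity.} If several structural functions yield $\theta_-$, then, under mild conditions on the design, no valid bound is efficient.
\end{enumerate}
When the functional is point identified, every element of the identified set yields $\theta_-$, so the uniqueness condition is completeness. Thus completeness matters in the case where it is usually considered dispensable, that of an identified functional of a nonidentified function. When the functional is only partially identified, efficient inference on its sharp bounds can be possible without completeness.

\paragraph{Contribution and related literature.} The first related literature concerns inference at a fixed distribution. \citet{AC03,AC12} and \citet{CP15} obtain efficient inference under point identification and rate conditions. \citet{ST12} show that $\sqrt n$-estimation requires a solution of a dual equation, and compute the efficiency bound. \citet{S11}, \citet{B22,B23} and \citet{GRR25} prove asymptotic normality without completeness, under source or rate conditions. Some of these results allow larger function classes than ours, but none is valid uniformly over the strength of identification. Even at a fixed distribution, our efficiency theorem dispenses with their conditions on ill-posedness.

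The second literature concerns uniformity. \citet{SRR25} show that Wald intervals are not uniformly valid for these functionals and that inverting a score test generally fails. They leave the construction of uniformly valid confidence sets as an open problem. We solve it for compact classes. The closest work is \citet{GR26}, who show that without an a priori bound on the solution even locally honest intervals have infinite expected length. Under a norm bound and regularity conditions, they show that the functional is pathwise differentiable if the solution is unique, and that otherwise differentiability fails and Wald intervals undercover. The role of uniqueness for differentiability is their discovery. We construct a single interval that is valid on both sides of this divide and efficient on the regular side. Our converse applies to every procedure, and both results extend to functionals that are not identified.

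The third literature concerns partial identification. \citet{S12} and \citet{CNS23} give tests for partially identified nonparametric models under regularity conditions on the distribution. \citet{FH15} study bounds with discrete regressors and instruments, and \citet{KS14} study efficiency in finite-dimensional convex models. \citet{AK18} treat optimal inference over convex classes when the design is known.

Our construction uses several known devices. They are the split-sample Anderson--Rubin test \citep{DJ01}, projection over a preliminary confidence set \citep{BB94,CZ11}, validity through weak duality with an estimated dual variable \citep{JLS23}, and the sequential combination of standardized statistics \citep{LW99,LL16}. One step of the proof adapts the expansion of sample saddle values in \citet{Sh91}. The new ingredient is a choice of instrument that makes the duality gap $o_P(n^{-1/2})$ and the variance minimal at the same time, although $\varphi$ may be estimable only at an arbitrarily slow rate.

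Section~\ref{sec:id} describes identification. Section~\ref{sec:cov} defines the interval and bounds its coverage error. Section~\ref{sec:eff} studies efficiency, and Section~\ref{sec:con} concludes. The proofs are in the Appendix.

\section{Identification}\label{sec:id}
We observe an i.i.d.\ sample of a vector $X$ with values in a Borel set $\mathcal X$ of a Euclidean space. The instrument $W$ is a subvector of $X$. The structural function $\varphi\in\cF$ and the parameter of interest $\theta$ satisfy
\begin{equation*}
\E[\rho_\varphi(X)|W]=0,\qquad \theta=\E[m_\varphi(X)],
\end{equation*}
where $\rho$ and $m$ are known. The researcher also chooses a class $\cQ$ of functions of $W$. We write $Pf=\int f\,dP$, and $N(\epsilon,\cdot)$ for covering numbers.

\begin{assumption}\label{as:class}
For some $B\ge1$:
(i) $\cF$ is a compact convex subset of a normed space. The functions $\rho_\phi(x)$ and $m_\phi(x)$ are measurable in $x$, bounded by $B$ in absolute value, and affine and $B$-Lipschitz in $\phi\in\cF$.
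(ii) $\cQ=-\cQ$ is a convex set of Borel functions bounded by $B$, compact in the uniform norm. The only finite signed measure that annihilates $\cQ$ is zero.
(iii) $\int_0^1\big(\sqrt{\log N(\epsilon,\cF)}+\sqrt{\log N(\epsilon,\cQ)}\big)d\epsilon<\infty$.
\end{assumption}
Assumption~\ref{as:class} is maintained throughout. It holds for bounded outcomes and for H\"older or Sobolev balls on cubes with smoothness above half the dimension. Closed convex shape restrictions may be added to $\cF$. The assumption does not involve the distribution of $X$.

The identified set is $I(P)=\{\phi\in\cF:\E_P[\rho_\phi|W]=0\}$. The model $\cP$ consists of \emph{all} distributions on $\mathcal X$ for which $I(P)$ is not empty. The sharp lower bound on $\theta$ and the set of \emph{extremal} structural functions are
\begin{equation*}
\theta_-=\theta_-(P)=\min_{\phi\in I(P)}Pm_\phi,\qquad I_-=\{\phi\in I(P):Pm_\phi=\theta_-\}.
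\end{equation*}
The upper bound $\theta_+$ is treated by changing the sign of $m$. For $q\in L_2(W)$, put
\begin{equation*}
\psi_{\phi,q}=m_\phi+q(W)\rho_\phi,\qquad \ell(\phi,q)=P\psi_{\phi,q},\qquad \sigma^2(\phi,q)=\Var(\psi_{\phi,q}).
\end{equation*}
If $\phi\in I_-$, then $\ell(\phi,q)=\theta_-$ for every $q$. Hence the duality gap
\begin{equation*}
\Gamma(q)=\theta_--\min_{\phi\in\cF}\ell(\phi,q)
\end{equation*}
is nonnegative. We call $q$ a \emph{multiplier} if $\Gamma(q)=0$. The set $\cM$ of multipliers is closed and convex in $L_2(W)$, and it may be empty. For $\phi\in I_-$, let
\begin{equation*}
\sigma_*(\phi)=\inf_{q\in\cM}\sigma(\phi,q),\qquad \inf\emptyset=\infty.
\end{equation*}
A multiplier that attains the infimum is called \emph{efficient}. We say that the multipliers are \emph{nondegenerate} if the function $\ell(\cdot,q)$ on $\cF$ is the same for all $q\in\cM$.

\begin{example}[Regular functionals of a nonparametric IV regression]\label{ex:npiv}
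Let $\rho_\phi=Y-\phi(Z)$ and $K\phi=\E[\phi(Z)|W]$, and suppose that $Pm_\phi=\langle\phi,\mu\rangle$ in $L_2(Z)$. Weighted averages and, under the usual conditions, average derivatives have this form. So does the average treatment effect in proximal causal inference, where $Z$ and $W$ share components.

Suppose that $\mu=K^*q$ for some $q\in L_2(W)$, which is the condition of \citet{ST12}. Suppose also that $I(P)$ contains an interior point $\varphi$. This means that for each $\phi\in\cF$ we have $\varphi+\epsilon(\varphi-\phi)\in\cF$ for some $\epsilon>0$.

Then $\ell(\cdot,q)$ is constant, so $\theta$ is identified and $I_-=I(P)$. An affine function minimized at an interior point is constant, so the multipliers are nondegenerate. If $\cF-\cF$ spans a dense subspace of $L_2(Z)$, the multipliers are the solutions of $K^*q=\mu$, and $\sigma_*^2(\varphi)$ is the usual semiparametric efficiency bound. Finally, $I_-$ is a singleton if and only if $K$ is injective on the span of $\cF-\cF$. We refer to this as completeness on $\cF$.
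\end{example}

\begin{example}[Discrete instrument]\label{ex:disc}
Let $\rho_\phi=Y-\phi(Z)$, let $W$ take finitely many values $j$, and let $\cF$ be a centered ball in a Sobolev space $H$. Let $\mu$ and $k_j$ be the elements of $H$ that represent the linear maps $\phi\mapsto Pm_\phi$ and $\phi\mapsto\E[\phi(Z)1\{W=j\}]$. Let $\Pi$ be the projection on the orthogonal complement of the $k_j$.

Suppose that $\Pi\mu\ne0$ and that $I(P)$ meets the open ball. Then $I(P)$ is a ball of some radius $R>0$ in a translate of the range of $\Pi$, and $\theta_-<\theta_+$. The extremal function $\phi_-$ is unique, lies on the boundary of $\cF$, and satisfies $\Pi\phi_-=-R\,\Pi\mu/\|\Pi\mu\|$.

A function $q$ is a multiplier if and only if $\mu-\sum_jq(j)k_j=-\kappa\phi_-$ for some $\kappa\ge0$. Applying $\Pi$ gives $\kappa=\|\Pi\mu\|/R$, and for this $\kappa$ the equation is solvable. So multipliers exist and are nondegenerate.
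\end{example}

\section{Nonasymptotic Coverage Bounds}\label{sec:cov}
Fix $\alpha\in(0,1/2)$ and let $z_\alpha=\Phi^{-1}(1-\alpha)$. A sequence of lower confidence bounds $L_n$ is \emph{honest} if
\begin{equation*}
\limsup_{n\to\infty}\sup_{P\in\cP}P\big(L_n>\theta_-(P)\big)\le\alpha.
\end{equation*}
This is the same as requiring uniform coverage of $Pm_\varphi$ over all pairs $(P,\varphi)$ that satisfy the model.

\subsection{Construction}
For large $n$, put
\begin{equation*}
\lambda=\frac{(\log n)^2}{\sqrt n},\qquad \tau=n^{-1/20},\qquad J=\lceil\log_2\log n\rceil,\qquad t_k=\lfloor2^{-k}n\rfloor.
\end{equation*}
For $k=1,\dots,J$, block $k$ consists of observations $t_k+1,\dots,t_{k-1}$. It has size $n_k=t_{k-1}-t_k$ and empirical measure $\hat P_k'$. Its training sample consists of the first $t_k$ observations, with empirical measure $\hat P_k$ and empirical variance $\widehat\Var_k$. Let $N=\sum_kn_k$ and $a_k=\sqrt{n_k/N}$. We write $\osc$ for the maximum minus the minimum. Each block is processed in four steps.

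\emph{Step 1: localization.} Let
\begin{equation*}
\hat I_k=\Big\{\phi\in\cF:\max_{q\in\cQ}\hat P_k[q\rho_\phi]\le\lambda\Big\},
\end{equation*}
with $\hat I_k=\cF$ if this set is empty. Let $\tilde\phi_k$ minimize $\hat P_km_\phi$ over $\hat I_k$, and let
\begin{equation*}
\hat I_k^-=\{\phi\in\hat I_k:\hat P_km_\phi\le\hat P_km_{\tilde\phi_k}+10\lambda\}.
\end{equation*}

\emph{Step 2: closing the gap.} Let $\tilde q_k$ maximize $\min_{\phi\in\hat I_k}\hat P_k\psi_{\phi,q}$ over $q\in\cQ$.

\emph{Step 3: reducing the variance.} Let $\hat q_k=\tilde q_k+\hat\nu_k$, where $\hat\nu_k$ minimizes
\begin{equation}\label{eq:step3}
\sqrt{t_k}\,\osc_{\phi\in\hat I_k^-}\hat P_k[\nu\rho_\phi]+\widehat\Var_k\big(\psi_{\tilde\phi_k,\tilde q_k+\nu}\big)\qquad\text{over }\nu\in2\cQ.
\end{equation}

\emph{Step 4: testing on new data.} With $s_k^2(\phi)=\widehat\Var_k(\psi_{\phi,\hat q_k})+\tau^4$, let
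\begin{equation*}
T_k(\theta)=\min_{\phi\in\hat I_k}\frac{\sqrt{n_k}\big(\hat P_k'\psi_{\phi,\hat q_k}-\theta\big)-\tau}{s_k(\phi)}.
\end{equation*}

All these problems optimize continuous functions over compact sets, and we use any measurable selection of solutions. Each $T_k$ is continuous and strictly decreasing from $+\infty$ to $-\infty$. Our lower bound $\hat L_n$ is the solution of
\begin{equation*}
\sum_{k=1}^Ja_kT_k(\hat L_n)=z_\alpha.
\end{equation*}
The upper bound $\hat U_n$ is minus the lower bound for $-m$. The two-sided interval $[\hat L_n,\hat U_n]$ uses $\alpha/2$ on each side.

The statistic $T_k$ is an Anderson--Rubin statistic with one learned instrument. Minimizing over $\phi$ can only make it smaller than its value at an extremal function, where it is a centered $t$-statistic. Validity therefore does not depend on the quality of $\hat q_k$.

Steps 2 and 3 serve efficiency. Adding a variance penalty to Step 2 would not suffice: a penalty of order $n^{-1/2}$ competes with sampling noise, while a larger one may open a gap of order $n^{-1/2}$. Step 3 avoids this because the leading noise term does not depend on $\phi$ and cancels in the oscillation.

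\subsection{Coverage and Consistency}
Define
\begin{equation*}
d(\phi)=\max_{q\in\cQ}P[q\rho_\phi],\qquad \omega_P(\epsilon)=\theta_--\min\{Pm_\phi:\phi\in\cF,\ d(\phi)\le\epsilon\}.
\end{equation*}
The function $d$ is continuous and vanishes exactly on $I(P)$. By compactness, $\omega_P(\epsilon)\to0$ as $\epsilon\to0$ for every $P\in\cP$.

\begin{theorem}\label{thm:cov}
There are constants $C$ and $n_0$, depending only on $(\cF,\cQ,B,\alpha)$, such that for all $n\ge n_0$ and all $P\in\cP$:
\begin{enumerate}
\item[(i)] $P(\hat L_n>\theta_-)\le\alpha+Cn^{-1/6}$;
\item[(ii)] with probability at least $1-C/n$, we have $\theta_--\omega_P(2\lambda)-8\lambda\le\hat L_n\le\theta_-+\lambda$.
\end{enumerate}
\end{theorem}
Thus $[\hat L_n,\hat U_n]$ covers the whole identified interval uniformly over $\cP$, and it converges to that interval at every $P\in\cP$. The instruments may be weak or irrelevant, and no multiplier needs to exist.

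\section{Efficiency}\label{sec:eff}
\subsection{The Efficiency Bound}
We measure the accuracy of a lower bound by the probability that it excludes values below $\theta_-$. Every extremal function limits this probability.

\begin{theorem}\label{thm:env}
Let $P\in\cP$ and $\phi\in I_-$. Suppose that $\E[\rho_\phi^2|W]\ge c>0$ a.s.\ and that $\sigma_*(\phi)>0$. Then every honest $L_n$ satisfies, for every $x>0$,
\begin{equation}\label{eq:env}
\limsup_{n\to\infty}P\Big(L_n>\theta_--\frac{x}{\sqrt n}\Big)\le\Phi\Big(\frac{x}{\sigma_*(\phi)}-z_\alpha\Big).
\end{equation}
\end{theorem}
We say that $L_n$ is \emph{efficient} at $(P,\phi)$ if the probability converges to the right side for every $x>0$. If there is no multiplier, the right side equals $\alpha$. A multiplier is therefore necessary for accuracy of order $n^{-1/2}$, which extends the necessary condition of \citet{ST12} to sharp bounds.

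\subsection{Attaining the Bound}
The following is our main result.

\begin{theorem}\label{thm:eff}
Let $P\in\cP$. Suppose that $I_-=\{\phi_-\}$, that the multipliers are nondegenerate, and that $\cQ$ contains an efficient multiplier $q^*$. Put $\psi^*=\psi_{\phi_-,q^*}$, and suppose that $\sigma_*=\sigma_*(\phi_-)>0$. Then
\begin{equation*}
\hat L_n=\frac1n\sum_{i=1}^n\psi^*(X_i)-z_\alpha\frac{\sigma_*}{\sqrt n}+o_P(n^{-1/2}).
\end{equation*}
In particular, $\hat L_n$ is efficient at $(P,\phi_-)$, and its coverage probability tends to $1-\alpha$.
\end{theorem}
The singular values of $K$ may decay at any rate, and no smoothness is imposed on the joint density of the regressors and the instruments. The procedure does not need to know whether the hypotheses hold.

Without uniqueness, the rate $n^{-1/2}$ is preserved.

\begin{theorem}\label{thm:rate}
Let $P\in\cP$. Suppose that $\cM\cap\cQ\ne\emptyset$ and that $\sigma(\phi,q)>0$ on $I_-\times(\cM\cap3\cQ)$. Let $\bar\sigma$ be the maximum of $\sigma(\phi,q)$ on this set. There is a constant $C_P$, not depending on $\alpha$, such that for all $u>0$,
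\begin{equation*}
\limsup_{n\to\infty}P\big(\sqrt n(\theta_--\hat L_n)>\bar\sigma(z_\alpha+u)\big)\le C_P/u.
\end{equation*}
\end{theorem}
If the multiplier is unique, then $\bar\sigma=\max_{\phi\in I_-}\sigma_*(\phi)$. Under the conditions of Theorem~\ref{thm:env}, the median of $\sqrt n(\theta_--L_n)$ is then asymptotically at least $\bar\sigma z_\alpha$ for every honest bound. So the leading term in Theorem~\ref{thm:rate}, as $\alpha\to0$, cannot be improved. The relevant variance is the largest one over the extremal functions. It is generally not the variance at the best approximation, which regularized estimators recover.

\subsection{Necessity of Uniqueness}
The converse needs conditions that exclude trivial functionals. For example, $\E\varphi(Z)=\E Y$ has a constant multiplier and can be estimated without any instrument.

\begin{assumption}\label{as:design}
(i) $\rho_\phi=Y-\phi(Z)$, $m_\phi$ is a function of $Z$, and $\Var(Y|Z,W)\ge c>0$ a.s.
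(ii) Distinct elements of $\cF$ are not equal a.s.
(iii) There is a common subvector $S$ of $Z$ and $W$, possibly empty, such that, given $S$, the product of the distributions of $Z$ and $W$ is absolutely continuous with respect to their joint distribution.
(iv) $\cM\ne\emptyset$, and $\Var(q(W)|S)>0$ a.s.\ for every $q\in\cM$.
\end{assumption}

\begin{theorem}\label{thm:nec}
Let $P\in\cP$ satisfy Assumption~\ref{as:design}, and let $\phi\in I_-$.
\begin{enumerate}
\item[(i)] If $I_-\ne\{\phi\}$, then inequality \eqref{eq:env} is strict for every honest $L_n$ and every $x>0$.
\item[(ii)] If $I_-=\{\phi\}$ and the efficient multiplier is bounded, then some honest $L_n$ is efficient at $(P,\phi)$.
\end{enumerate}
\end{theorem}
In (i), each extremal function generates its own family of nearby distributions with smaller values of $\theta$. The test that is most powerful against one family fails to control size on the others. The proof uses honesty only along contiguous sequences.

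\subsection{Applications}
Theorems~\ref{thm:eff}--\ref{thm:nec}, applied to $m$ and $-m$ in Example~\ref{ex:npiv}, answer the question of \citet{BF} for inference.

\begin{corollary}\label{cor:main}
In Example~\ref{ex:npiv}, suppose that Assumption~\ref{as:design} holds and that the efficient multiplier for $\varphi$ belongs to $\cQ$.
\begin{enumerate}
\item[(i)] If $K$ is complete on $\cF$, then the endpoints of the honest interval $[\hat L_n,\hat U_n]$ are those of the efficient Wald interval,
\begin{equation*}
\frac1n\sum_{i=1}^n\psi^*(X_i)\pm z_{\alpha/2}\frac{\sigma_*}{\sqrt n}+o_P(n^{-1/2}).
\end{equation*}
\item[(ii)] If $K$ is not complete on $\cF$, then no honest bound is efficient at $(P,\phi)$ for any $\phi\in I(P)$. The length of $[\hat L_n,\hat U_n]$ is still $O_P(n^{-1/2})$.
\end{enumerate}
\end{corollary}

In Example~\ref{ex:disc}, the null space of $K$ is infinite-dimensional and $\theta$ is not identified. Nevertheless, Theorem~\ref{thm:eff} applies to both endpoints, provided that their variances are positive and that $\cQ$ is a cube large enough to contain the efficient multipliers. The same interval is then efficient for each of the sharp bounds.

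\section{Conclusions}\label{sec:con}
Once the structural function is confined to a compact convex class with a finite entropy integral, one interval is valid at every distribution and consistent for the sharp identified set. This robustness is asymptotically free when the extremal structural function is unique and the multipliers are regular. Otherwise, when the extremal function is not unique, every honest procedure pays for it. For regular functionals, completeness separates the two cases.

The results have limits. Validity relies on the class $\cF$, and efficiency relies on $\cQ$ containing the efficient multiplier. When no multiplier exists, we prove validity and consistency but claim no optimal rate. With degenerate multipliers, we do not know whether a single procedure attains the bound everywhere. Finally, the tuning constants were chosen for the proofs, the minimization in Step 4 need not be convex, and we have not studied performance in small samples.

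\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}{\LARGE\textbf{APPENDIX}}\end{center}

\section{Preliminaries}
The constant $C$ may change from line to line. The block sizes satisfy
\begin{equation*}
t_k\le n_k\le t_k+1,\qquad t_k\ge\frac{n}{3\log n},\qquad \frac Nn\to1,\qquad a_k\le C2^{-k/2},\qquad \sum_ka_k^2=1.
\end{equation*}
Let $G_k=\sqrt{t_k}(\hat P_k-P)$ and $G_k'=\sqrt{n_k}(\hat P_k'-P)$, and let $\G_n$ be the empirical process of the full sample. Equip $\cF\times3\cQ$ with the metric $\|\phi-\phi'\|+\|q-q'\|_\infty$, and define
\begin{align*}
\xi_k&=\sup_{\cF\times3\cQ}\big(|G_k\psi_{\phi,q}|+|G_k\psi_{\phi,q}^2|+|G_k'\psi_{\phi,q}|\big),\\
\eta_k(\epsilon)&=\sup\big(|G_k(\psi_{\phi,q}-\psi_{\phi',q'})|+|G_k'(\psi_{\phi,q}-\psi_{\phi',q'})|\big),
\end{align*}
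where the second supremum is over pairs at distance at most $\epsilon$.

The functions $\psi_{\phi,q}$ and $\psi_{\phi,q}^2$ are bounded and Lipschitz in $(\phi,q)$, uniformly in $x$. By Hoeffding's inequality, the processes above have sub-Gaussian increments. Dudley's entropy bound \citep[Corollary 2.2.8]{VW96} and the bounded differences inequality then give, uniformly in $P$, $n$ and $k$,
\begin{equation}\label{eq:ep}
\E\xi_k\le C,\qquad P(\xi_k>\log n)\le Cn^{-2},\qquad \E\eta_k(\epsilon)\to0\ \text{ as }\epsilon\to0.
\end{equation}

Let $\cA_n=\{\max_k\xi_k\le\log n\}$, so that $P(\cA_n^c)\le C/n$. Note that $m_\phi=\psi_{\phi,0}$ and $q\rho_\phi=\psi_{\phi,q}-\psi_{\phi,0}$. On $\cA_n$, all the empirical means and variances in the procedure are therefore within
\begin{equation*}
e_n=C(\log n)^{3/2}/\sqrt n=o(\lambda)
\end{equation*}
of their population values. For large $n$, on $\cA_n$,
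\begin{equation}\label{eq:sand}
\{\phi:d(\phi)\le\lambda/2\}\subset\hat I_k\subset\{\phi:d(\phi)\le2\lambda\}\qquad\text{for all }k.
\end{equation}

If $q^*$ is efficient for $\phi\in I_-$, then $\psi_{\phi,q^*}-\theta_-$ is the element of least norm in the convex set $\{\psi_{\phi,q}-\theta_-:q\in\cM\}$. Hence, for all $q\in\cM$,
\begin{equation}\label{eq:proj}
\Cov(\psi_{\phi,q},\psi_{\phi,q^*})\ge\sigma_*^2(\phi),\qquad P(\psi_{\phi,q}-\psi_{\phi,q^*})^2\le\sigma^2(\phi,q)-\sigma_*^2(\phi).
\end{equation}

\section{Proofs of the Upper Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:cov}]
(i) Fix $\phi\in I_-$. Let $\zeta_1,\dots,\zeta_J$ be standard normal variables, independent of each other and of the data. Put
\begin{equation*}
V_k=\frac{G_k'\psi_{\phi,\hat q_k}+\tau^2\zeta_k}{s_k(\phi)}.
\end{equation*}
With probability at least $1-C/n$, the event $\cA_n$ holds and $\tau^2\zeta_k\ge-\tau$ for all $k$. Then $\phi\in\hat I_k$ by \eqref{eq:sand}. Since $\ell(\phi,\hat q_k)=\theta_-$, we obtain $T_k(\theta_-)\le V_k$. Thus
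\begin{equation*}
P(\hat L_n>\theta_-)\le P\Big(\sum_ka_kV_k>z_\alpha\Big)+C/n.
\end{equation*}

Let $\mathcal G_k$ be generated by the first $t_k$ observations and by $\zeta_{k+1},\dots,\zeta_J$. The quantities $\hat q_k$, $s_k(\phi)$ and $V_{k+1},\dots,V_J$ are $\mathcal G_k$-measurable. Given $\mathcal G_k$, the variable $D=G_k'\psi_{\phi,\hat q_k}$ is a normalized sum of $n_k$ bounded, centered, i.i.d.\ terms, and
\begin{equation*}
P(D+\tau^2\zeta_k\le u|\mathcal G_k)=\E\big[\Phi\big((u-D)/\tau^2\big)\big|\mathcal G_k\big].
\end{equation*}
As a function of $D$, the integrand has third derivative at most $C\tau^{-6}$. Replace the summands one at a time by normal variables with the same variance. This shows that the conditional law of $D+\tau^2\zeta_k$ is within Kolmogorov distance $C\tau^{-6}n_k^{-1/2}$ of $N(0,\bar s^2)$, where $\bar s^2=\sigma^2(\phi,\hat q_k)+\tau^4$.

Next, $|s_k^2(\phi)/\bar s^2-1|\le C\xi_k\tau^{-4}t_k^{-1/2}$, and $\sup_u|\Phi(bu)-\Phi(u)|\le C|b^2-1|$ for $b>0$. So the Kolmogorov distance $\Delta_k$ between the conditional law of $V_k$ and $N(0,1)$ satisfies
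\begin{equation*}
\E\Delta_k\le C\tau^{-6}t_k^{-1/2}\le Cn^{-1/5}(\log n)^{1/2}.
\end{equation*}

Now replace $V_1,V_2,\dots,V_J$, in this order, by independent standard normal variables. At step $k$, condition on $\mathcal G_k$ and on the normal variables already introduced. The probability changes by at most $\E\Delta_k$. After the last step it equals $\alpha$, because $\sum_ka_k^2=1$. Finally, $\sum_k\E\Delta_k\le Cn^{-1/6}$.

(ii) Work on $\cA_n$. For $\phi\in\hat I_k$, \eqref{eq:sand} and $\hat q_k\in3\cQ$ give
\begin{equation*}
\hat P_k'\psi_{\phi,\hat q_k}\ge Pm_\phi-3d(\phi)-e_n\ge\theta_--\omega_P(2\lambda)-7\lambda.
\end{equation*}
At $\theta=\theta_--\omega_P(2\lambda)-8\lambda$, every numerator in $T_k(\theta)$ is at least $\sqrt{n_k}\lambda/2$, and $s_k\le C$. Hence $\sum_ka_kT_k(\theta)\ge\sqrt N\lambda/C>z_\alpha$. At $\theta=\theta_-+\lambda$, the numerator is negative for $\phi\in I_-$, so $\sum_ka_kT_k(\theta)<0<z_\alpha$.
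\end{proof}

For the remaining results, $P$ is fixed. Define the local gap and the local oscillation by
\begin{equation*}
\Gamma_k(q)=\theta_--\min_{\phi\in\hat I_k}\ell(\phi,q),\qquad \Omega_k(\nu)=\osc_{\phi\in\hat I_k^-}P[\nu\rho_\phi].
\end{equation*}

\begin{lemma}\label{lem:loc}
Suppose that $\cM\cap\cQ\ne\emptyset$. There is a nonrandom sequence $\epsilon_n\to0$ such that for large $n$, on $\cA_n$, and for all $k$:
\begin{enumerate}
\item[(a)] $I_-\subset\hat I_k^-$, and every point of $\hat I_k^-$ is within $\epsilon_n$ of $I_-$;
\item[(b)] $\ell(\phi,q)\ge\theta_-+\lambda$ for all $\phi\in\hat I_k\setminus\hat I_k^-$ and $q\in3\cQ$;
\item[(c)] $0\le\Gamma_k(\hat q_k)\le\Gamma_k(\tilde q_k)+\Omega_k(\hat\nu_k)\le C(1+\xi_k)/\sqrt{t_k}$;
\item[(d)] $\tilde q_k$ is within $\epsilon_n$ of $\cM\cap\cQ$, and $\hat q_k$ is within $\epsilon_n$ of $\cM\cap3\cQ$.
\end{enumerate}
\end{lemma}
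\begin{proof}
Let $q^\circ\in\cM\cap\cQ$. For all $\phi\in\cF$ we have $Pm_\phi\ge\ell(\phi,q^\circ)-d(\phi)\ge\theta_--d(\phi)$. Together with \eqref{eq:sand}, this gives
\begin{equation}\label{eq:val}
\theta_--2\lambda-e_n\le\hat P_km_{\tilde\phi_k}\le\theta_-+e_n.
\end{equation}

(a) The inclusion follows from \eqref{eq:sand} and the left inequality in \eqref{eq:val}. By the right inequality, every $\phi\in\hat I_k^-$ has $d(\phi)\le2\lambda$ and $Pm_\phi\le\theta_-+11\lambda$. As $\lambda\to0$, these conditions define compact sets that decrease to $I_-$.

(b) For such $\phi$, \eqref{eq:val} gives $Pm_\phi\ge\theta_-+8\lambda-2e_n$. Moreover, $|P[q\rho_\phi]|\le3d(\phi)\le6\lambda$.

By (a) and (b), for $q\in3\cQ$ the minima of $\ell(\cdot,q)$ and of $\hat P_k\psi_{\cdot,q}$ over $\hat I_k$ are attained in $\hat I_k^-$.

(c) The first inequality holds because $I_-\subset\hat I_k$. The function $\phi\mapsto P[\hat\nu_k\rho_\phi]$ vanishes on $I_-$, so it is at most $\Omega_k(\hat\nu_k)$ in absolute value on $\hat I_k^-$. This gives the second inequality. Comparing $\tilde q_k$ with $q^\circ$ in Step 2 gives
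\begin{equation*}
\min_{\hat I_k}\hat P_k\psi_{\phi,\tilde q_k}\ge\min_{\hat I_k}\hat P_k\psi_{\phi,q^\circ}\ge\theta_--\xi_k/\sqrt{t_k},
\end{equation*}
whence $\Gamma_k(\tilde q_k)\le2\xi_k/\sqrt{t_k}$. Comparing $\hat\nu_k$ with $0$ in \eqref{eq:step3} gives $\sqrt{t_k}\,\Omega_k(\hat\nu_k)\le C+4\xi_k$.

(d) Let $\phi_-\in I_-$ and $\gamma=\lambda/(2B^2)$. For any $\phi\in\cF$, the point $\phi_\gamma=\phi_-+\gamma(\phi-\phi_-)$ has $d(\phi_\gamma)=\gamma d(\phi)\le\lambda/2$, so it belongs to $\hat I_k$. Also, $\ell(\phi_\gamma,q)-\theta_-=\gamma(\ell(\phi,q)-\theta_-)$. Hence $\Gamma_k(q)\ge\gamma\Gamma(q)$ for all $q$. By (c), both $\Gamma(\tilde q_k)$ and $\Gamma(\hat q_k)$ are at most $Ce_n/\lambda\to0$. The claim follows because $\Gamma$ is continuous, its zero set is $\cM$, and $\cQ$ and $3\cQ$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\underline\sigma>0$ be the minimum of $\sigma(\phi,q)$ on the compact set $I_-\times(\cM\cap3\cQ)$. Work on $\cA_n$. By Lemma~\ref{lem:loc}(a) and (d), uniformly in $k$ and $\phi\in\hat I_k^-$,
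\begin{equation*}
\underline\sigma-o(1)\le s_k(\phi)\le\bar\sigma+o(1).
\end{equation*}
Fix $x\in\R$ and put $\theta_x=\theta_--x/\sqrt N$. The numerator in $T_k(\theta_x)$ is
\begin{equation}\label{eq:num}
\sqrt{n_k}\big(\ell(\phi,\hat q_k)-\theta_-\big)+G_k'\psi_{\phi,\hat q_k}+a_kx-\tau.
\end{equation}
For $\phi\in\hat I_k\setminus\hat I_k^-$, Lemma~\ref{lem:loc}(b) shows that the ratio in $T_k(\theta_x)$ is at least $(\log n)^{3/2}/C$. For $\phi\in I_-$, it is at most $C\log n$. So for large $n$ the minimum is attained in $\hat I_k^-$.

Put $R_k=C(1+\xi_k)$. By Lemma~\ref{lem:loc}(c), expression \eqref{eq:num} is at least $a_kx-R_k$ on $\hat I_k^-$. It is at most $a_kx+R_k$ on $I_-$. Consequently,
\begin{equation}\label{eq:dom}
|T_k(\theta_x)|\le2(|x|+R_k)/\underline\sigma,
\end{equation}
and, for $x>0$,
\begin{equation*}
\sum_ka_kT_k(\theta_x)\ge\frac{x}{\bar\sigma+o(1)}-\frac2{\underline\sigma}\sum_ka_kR_k.
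\end{equation*}
By \eqref{eq:ep}, the last sum has bounded expectation. The event $\hat L_n<\theta_x$ is the event $\sum_ka_kT_k(\theta_x)<z_\alpha$. Take $x=\bar\sigma(z_\alpha+u/2)$, and use Markov's inequality and $N/n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
The hypotheses of Theorem~\ref{thm:rate} hold, so its proof is available. Work on $\cA_n$, and first fix $k$. The set $\hat I_k^-$ lies within $\epsilon_n$ of $\phi_-$. Let $\eta=\eta_k(2\epsilon_n)$, which is $o_P(1)$ by \eqref{eq:ep}.

\emph{The gap after Step 2.} By Lemma~\ref{lem:loc}(d), choose $q^\circ\in\cM\cap\cQ$ within $\epsilon_n$ of $\tilde q_k$, and put $g=G_k\psi_{\phi_-,q^\circ}$. The minimum of $\hat P_k\psi_{\cdot,q^\circ}$ over $\hat I_k$ is attained in $\hat I_k^-$, and $\ell(\cdot,q^\circ)\ge\theta_-$. Hence
\begin{equation*}
\min_{\hat I_k}\hat P_k\psi_{\phi,q^\circ}\ge\theta_-+(g-\eta)/\sqrt{t_k}.
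\end{equation*}
Evaluating at the minimizer of $\ell(\cdot,\tilde q_k)$ over $\hat I_k$, which also lies in $\hat I_k^-$, gives
\begin{equation*}
\min_{\hat I_k}\hat P_k\psi_{\phi,\tilde q_k}\le\theta_--\Gamma_k(\tilde q_k)+(g+\eta)/\sqrt{t_k}.
\end{equation*}
By the definition of $\tilde q_k$, the second minimum is at least the first. The term $g$ cancels, and
\begin{equation}\label{eq:gap1}
\sqrt{t_k}\,\Gamma_k(\tilde q_k)\le2\eta=o_P(1).
\end{equation}

\emph{The gap and the variance after Step 3.} For every $\nu\in2\cQ$, the first term of \eqref{eq:step3} differs from $\sqrt{t_k}\,\Omega_k(\nu)$ by at most $2\eta$. Take $\nu^*=q^*-q^\circ\in2\cQ$. Nondegeneracy gives $\Omega_k(\nu^*)=0$, and $\tilde q_k+\nu^*$ is within $\epsilon_n$ of $q^*$. So \eqref{eq:step3} equals $\sigma_*^2+o_P(1)$ at $\nu^*$.

By Lemma~\ref{lem:loc}(d), choose $q^\dagger\in\cM\cap3\cQ$ within $\epsilon_n$ of $\hat q_k$. The optimality of $\hat\nu_k$ yields
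\begin{equation*}
\sqrt{t_k}\,\Omega_k(\hat\nu_k)+\big\{\sigma^2(\phi_-,q^\dagger)-\sigma_*^2\big\}\le o_P(1).
\end{equation*}
Both terms on the left are nonnegative, so both are $o_P(1)$. Combining this with \eqref{eq:gap1}, Lemma~\ref{lem:loc}(c) and \eqref{eq:proj}, we obtain
\begin{equation}\label{eq:key}
\sqrt{n_k}\,\Gamma_k(\hat q_k)=o_P(1),\qquad P\big(\psi_{\phi_-,\hat q_k}-\psi^*\big)^2=o_P(1).
\end{equation}

\emph{The statistic in Step 4.} Block $k$ is independent of $\hat q_k$. By \eqref{eq:key} and the conditional Chebyshev inequality, $G_k'\psi_{\phi_-,\hat q_k}=G_k'\psi^*+o_P(1)$. Therefore, uniformly in $\phi\in\hat I_k^-$,
\begin{equation*}
G_k'\psi_{\phi,\hat q_k}=G_k'\psi^*+o_P(1),\qquad s_k(\phi)=\sigma_*+o_P(1).
\end{equation*}
The first term of \eqref{eq:num} is at least $-o_P(1)$ by \eqref{eq:key}, and it is zero at $\phi_-$. Thus, for fixed $k$ and $x$,
\begin{equation*}
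T_k(\theta_x)=\frac{G_k'\psi^*+a_kx}{\sigma_*}+o_P(1).
\end{equation*}

\emph{Summing the blocks.} By \eqref{eq:dom} and \eqref{eq:ep}, the blocks with $k>k_0$ contribute at most $C2^{-k_0/2}$ in $L_1$ on $\cA_n$. The same is true of the approximating terms. Also, $\sum_ka_kG_k'\psi^*=\G_n\psi^*+o_P(1)$, because $N/n\to1$. Letting $n\to\infty$ and then $k_0\to\infty$ gives
\begin{equation*}
\sum_ka_kT_k(\theta_x)=\frac{\G_n\psi^*+x}{\sigma_*}+o_P(1).
\end{equation*}
The left side is increasing in $x$, so the expansion holds uniformly over compact sets of $x$. Since $\G_n\psi^*$ is tight, solving for $x$ gives $\sqrt N(\theta_--\hat L_n)=z_\alpha\sigma_*-\G_n\psi^*+o_P(1)$. This is the stated expansion, and the central limit theorem gives the remaining claims.
\end{proof}

\section{Proofs of the Lower Bounds}
Fix $P$ and $\phi\in I_-$ as in Theorem~\ref{thm:env}. Write $m=m_\phi$, $\rho=\rho_\phi$ and $v=\E[\rho^2|W]$, so that $c\le v\le B^2$. Let $L_2^0$ be the centered functions in $L_2(P)$.

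The subspace $\{q\rho:q\in L_2(W)\}$ of $L_2^0$ is closed, and the norm of $q\rho$ is equivalent to that of $q$. Hence an efficient multiplier exists whenever $\cM\ne\emptyset$. In that case, put $\bar\psi=\psi_{\phi,q^*}-\theta_-$ and $\sigma_*=\sigma_*(\phi)$. The orthogonal complement of this subspace in $L_2^0$ is $H_0=\{h\in L_2^0:\E[h\rho|W]=0\}$.

A \emph{direction} is a pair $(\dot m,\dot\rho)=s(m_{\phi'}-m,\rho_{\phi'}-\rho)$ with $s\ge0$ and $\phi'\in\cF$. Let $\cC_\phi$ be the set of $(h,y)\in L_2^0\times\R$ such that, for some direction,
\begin{equation}\label{eq:cone}
\E[h\rho+\dot\rho|W]=0,\qquad y\ge P[hm]+P\dot m.
\end{equation}
Since $\cF$ is convex, $\cC_\phi$ is a convex cone. For a given direction, the solutions of the equation in \eqref{eq:cone} are $h\in-\rho\E[\dot\rho|W]/v+H_0$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(a)] The closure of $\cC_\phi$ contains $(-\bar\psi,-\sigma_*^2)$ if $\cM\ne\emptyset$, and it contains $(0,-1)$ if $\cM=\emptyset$.
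\item[(b)] The pairs with bounded $h$ are dense in $\cC_\phi$.
\item[(c)] Let $(h,y)\in\cC_\phi$ with $h$ bounded and $y<-x$. For large $n$ there are $P^{(n)}\in\cP$ such that, uniformly on $\mathcal X$,
\begin{equation*}
dP^{(n)}/dP=1+h/\sqrt n+O(1/n),\qquad\text{and}\qquad \theta_-(P^{(n)})<\theta_-(P)-x/\sqrt n.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(g,b)\in L_2^0\times\R$ satisfy $P[gh]+by\ge0$ on $\cC_\phi$. By the separation theorem, it suffices to verify the same inequality at the stated point.

Since $(0,1)\in\cC_\phi$, we have $b\ge0$. For $h\in H_0$, both $(h,P[hm])$ and its negative belong to $\cC_\phi$. So $g+b(m-\theta_-)$ is orthogonal to $H_0$, that is,
\begin{equation*}
g=-b(m-\theta_-)-q\rho\qquad\text{for some }q\in L_2(W).
\end{equation*}
Given a direction, take $(h,y)$ that satisfies \eqref{eq:cone} with equality. Then $0\le P[gh]+by=P[q\dot\rho]+bP\dot m$. Equivalently,
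\begin{equation}\label{eq:mult}
bPm_{\phi'}+P[q\rho_{\phi'}]\ge b\theta_-\qquad\text{for all }\phi'\in\cF.
\end{equation}

If $\cM=\emptyset$, then $b=0$, since otherwise $q/b$ would be a multiplier. The inequality at $(0,-1)$ follows.

If $\cM\ne\emptyset$, add $\ell(\phi',q^*)\ge\theta_-$ to \eqref{eq:mult}. This shows that $q_1=(q+q^*)/(b+1)$ is a multiplier. Moreover, $\psi_{\phi,q_1}-\theta_-=(\bar\psi-g)/(b+1)$. The first inequality in \eqref{eq:proj} gives $-P[g\bar\psi]-b\sigma_*^2\ge0$, as required.

(b) The function $\rho\E[\dot\rho|W]/v$ is bounded. The projection $f\mapsto f-Pf-\rho\E[f\rho|W]/v$ on $H_0$ preserves boundedness, so bounded functions are dense in $H_0$.

(c) Let $(s,\phi')$ define the direction in \eqref{eq:cone}. Put $\phi_n=\phi+s(\phi'-\phi)/\sqrt n$, which belongs to $\cF$ for large $n$. Define
\begin{equation*}
\frac{dP^{(n)}}{dP}=1+\frac h{\sqrt n}+b_n(W)\rho,\qquad b_n(W)=-\frac{\E[h\dot\rho|W]}{n\,\E[\rho\rho_{\phi_n}|W]}.
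\end{equation*}
We have $\E[\rho\rho_{\phi_n}|W]\ge c/2$ for large $n$, so $b_n=O(1/n)$ uniformly. The expression is therefore positive, and it integrates to one. Since $\rho_{\phi_n}=\rho+\dot\rho/\sqrt n$,
\begin{equation*}
\E\Big[\frac{dP^{(n)}}{dP}\rho_{\phi_n}\Big|W\Big]=\frac{\E[h\rho+\dot\rho|W]}{\sqrt n}+\frac{\E[h\dot\rho|W]}{n}+b_n\E[\rho\rho_{\phi_n}|W]=0.
\end{equation*}
Thus $\phi_n\in I(P^{(n)})$, and $\theta_-(P^{(n)})\le P^{(n)}m_{\phi_n}\le\theta_-(P)+y/\sqrt n+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
Let $D_n=1\{L_n>\theta_--x/\sqrt n\}$. Pass to a subsequence along which $\E D_n$ tends to its upper limit. Along a further subsequence, $D_n$ and the variables $\G_nh$, for $h$ in a countable dense subset of $L_2^0$, converge jointly in distribution. Since $\E(\G_nh)^2=Ph^2$, the convergence extends to all $h\in L_2^0$. The limit is $(D,\G)$, where $\G$ is an isonormal Gaussian process. Define
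\begin{equation*}
\pi(h)=\E\big[D\exp(\G h-Ph^2/2)\big].
\end{equation*}
This function is continuous on $L_2^0$, and $\pi(0)$ is the left side of \eqref{eq:env}.

For the distributions in Lemma~\ref{lem:cone}(c), the log likelihood ratio of the sample is $\G_nh-Ph^2/2+o_P(1)$. By Le Cam's third lemma \citep[Theorem 6.6]{V98}, the probability of $D_n=1$ under $P^{(n)}$ tends to $\pi(h)$. On that event $L_n>\theta_-(P^{(n)})$, so honesty gives $\pi(h)\le\alpha$.

Any point $(h,-x)$ in the closure of $\cC_\phi$ is a limit of pairs as in Lemma~\ref{lem:cone}(c). To see this, use part (b) and rescale by factors tending to one. Hence
\begin{equation}\label{eq:size}
\pi(h)\le\alpha\qquad\text{whenever }(h,-x)\in\overline{\cC_\phi}.
\end{equation}

If $\cM=\emptyset$, take $h=0$. Otherwise, take $h=-x\bar\psi/\sigma_*^2$. Under this tilt, $\G\bar\psi/\sigma_*$ is $N(-x/\sigma_*,1)$, and the likelihood ratio is a strictly monotone function of it. The Neyman--Pearson lemma gives $\pi(0)\le\Phi(x/\sigma_*-z_\alpha)$. Equality holds only if
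\begin{equation}\label{eq:np}
D=1\{\G\bar\psi>z_\alpha\sigma_*-x\}\qquad\text{a.s.}
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Under Assumption~\ref{as:design}, $\E[\rho_{\phi'}^2|W]\ge c$ and $\sigma^2(\phi',q)\ge cPq^2$ for all $\phi'\in I_-$. An efficient multiplier exists and is nonzero, so $0<\sigma_*(\phi')<\infty$.

(i) Suppose that equality holds in \eqref{eq:env}. Then \eqref{eq:np} holds, so that
\begin{equation*}
\pi(h)=\Phi\Big(\frac{P[h\bar\psi]+x}{\sigma_*}-z_\alpha\Big)\qquad\text{for all }h\in L_2^0.
\end{equation*}
Let $\phi'\in I_-$. The proof of \eqref{eq:size} applies to $\phi'$ with the same function $\pi$. Hence $P[h\bar\psi]\le-x$ whenever $(h,-x)\in\overline{\cC_{\phi'}}$. By Lemma~\ref{lem:cone}(a), there is at least one such $h$, say $h_0$.

Let $h\in L_2^0$ be orthogonal to the closed subspace
\begin{equation*}
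\mathcal S=\{b(m_{\phi'}-\theta_-)+q\rho_{\phi'}:b\in\R,\ q\in L_2(W)\}.
\end{equation*}
Then $(uh,0)\in\cC_{\phi'}$, and so $(h_0+uh,-x)\in\overline{\cC_{\phi'}}$, for all $u\in\R$. This forces $P[h\bar\psi]=0$. Therefore $\bar\psi\in\mathcal S$, which means that for some $b$ and $q$,
\begin{equation*}
m_\phi-\theta_-+q^*(W)\{Y-\phi(Z)\}=b(m_{\phi'}-\theta_-)+q(W)\{Y-\phi'(Z)\}\qquad\text{a.s.}
\end{equation*}
Taking the conditional variance of the difference given $(Z,W)$ shows that $q=q^*$. It follows that $q^*(W)\{\phi'(Z)-\phi(Z)\}$ is a.s.\ equal to a function of $Z$.

By Assumption~\ref{as:design}(iii), this identity still holds when $Z$ and $W$ are drawn independently given $S$. Under that distribution, taking the conditional variance given $Z$ yields
\begin{equation*}
\Var(q^*(W)|S)\{\phi'(Z)-\phi(Z)\}^2=0\qquad\text{a.s.}
\end{equation*}
Parts (iv) and (ii) of the assumption give $\phi'=\phi$. Thus equality in \eqref{eq:env} implies $I_-=\{\phi\}$.

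(ii) Replace $\cQ$ by the convex hull of $\cQ\cup\{q^*,-q^*\}$, which satisfies Assumption~\ref{as:class} with a possibly larger $B$. Set $\hat q_k=q^*$ in place of Steps 2 and 3.

The proof of Theorem~\ref{thm:cov} uses only that $\hat q_k\in3\cQ$ is a function of the training sample, so the resulting bound is honest. Parts (a) and (b) of Lemma~\ref{lem:loc} do not involve $\hat q_k$, and $\Gamma_k(q^*)=0$ on $\cA_n$. Hence \eqref{eq:dom} and \eqref{eq:key} hold. The last two parts of the proof of Theorem~\ref{thm:eff} then give the efficient expansion.
\end{proof}

\end{document}
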